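# Exact Stability Band of Plane Waves in a Two-Dimensional Array of Oscillators with Phase-Shifted Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which plane waves are stable in a two-dimensional array of phase oscillators coupled within a radius $R$ with phase shift $|\alpha|>\pi/2$. In the continuum limit, a wave is nonlinearly stable if and only if its scaled wave number satisfies $5.1356\ldots\le\rho<\rho_*$, where $\rho_*\approx6.07$ solves an explicit Bessel-function equation. Perturbations must be small but need not be localized. The wavelength $1.2235R$ predicted by Kim, Ko, Jeong, and Moon is one end of this band. It is stable, with an optimal relaxation rate $t^{-1/4}$. The other end is linearly neutral but nonlinearly unstable for every such $\alpha$. The stable region of the lattice model converges to the same band as $R$ grows.

---

Arrays of nonlocally coupled oscillators are a basic model of wave formation in chemical and neural media. When the phase shift makes the coupling repulsive, synchrony gives way to plane waves whose wavelength is set by the coupling radius. Kim *et al.* [1] observed these waves in two dimensions and estimated their wavelength by averaging the linear growth rate over all perturbations. An average does not decide stability, however, and a linear analysis cannot settle marginal cases. Later analytical work treated rings [2–5] and attractive coupling in two dimensions [6,7]. For the repulsive planar array, the most recent study is that of Nimphius and Uchida [8]. They noted that the linearly stable set does not depend on $\alpha$ and computed it numerically for $R=6$.

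In this paper we find that set in closed form in the continuum limit and solve the nonlinear stability problem for every wave number, including both marginal ones. We then pass to lattices with large $R$. One marginal wave lies on a zigzag boundary. Nonlinear stability at such a boundary was proved in Ref. [9] for stationary Swift–Hohenberg rolls under localized perturbations. Bounded perturbations of one-dimensional wave trains were treated in Ref. [10]. Our estimate covers traveling waves and arbitrary small bounded perturbations, uniformly up to the zigzag boundary.

We measure length in units of $R$. The oscillators occupy $\Lambda=R^{-1}\mathbb Z^2$, or $\Lambda=\mathbb R^2$ when $R=\infty$. Let $\mu$ be the uniform probability measure on $\{z\in\Lambda:0<|z|\le1\}$, and write $\delta_z\Theta(x)=\Theta(x+z)-\Theta(x)$. The model of Ref. [1] is

$$\partial_t\Theta=\int\sin(\delta_z\Theta-\alpha)\,d\mu(z),\qquad \cos\alpha<0. \tag{1}$$

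Put $G(k)=\int\cos(k\cdot z)\,d\mu$. The plane waves are $\Theta=k\cdot x-tG(k)\sin\alpha$. Here $k$ lies in the Brillouin zone $\mathcal B=[-\pi R,\pi R]^2$, which is $\mathbb R^2$ when $R=\infty$, and we set $\rho=|k|$. A bounded perturbation $\phi$ obeys

$$\partial_t\phi=\int[\sin(k\cdot z-\alpha+\delta_z\phi)-\sin(k\cdot z-\alpha)]\,d\mu=L\phi+N(\phi), \tag{2}$$

where $L$ is the linear part. The right side is globally Lipschitz in the supremum norm $\|\cdot\|$, so solutions exist for all time. We call the wave *stable* if $\sup_{t\ge0}[\sup_x\phi-\inf_x\phi]$ tends to zero with $\|\phi(0)\|$.

The mode $e^{i\xi\cdot x}$ has the eigenvalue

$$\lambda(\xi)=\tfrac12e^{-i\alpha}G(k+\xi)+\tfrac12e^{i\alpha}G(k-\xi)-G(k)\cos\alpha .$$

Thus, as in Refs. [1,8],

$$\operatorname{Re}\lambda=\tfrac12D(\xi)\cos\alpha,\qquad D(\xi)=G(k+\xi)+G(k-\xi)-2G(k). \tag{3}$$

An equilibrium of a smooth differential equation in a Banach space is unstable if its bounded linearization has spectrum in the open right half-plane [11]. Applied to bounded functions modulo constants, this shows that the wave is unstable whenever $D(\xi)<0$ for some $\xi$.

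***Case $R=\infty$.*** Here $G(k)=f(|k|)$, with

$$f(s)=\frac{2J_1(s)}s,\qquad f'(s)=-\frac{2J_2(s)}s,\qquad f''+\frac3sf'+f=0. \tag{4}$$

Let $a_1<a_2<\cdots$ be the positive zeros of $J_2$. They are alternately minima and maxima of $f$. The values $|f(a_n)|$ decrease, because $f^2+f'^2$ does. We use the following rounded values from standard tables [12].

| $s$ | $a_1=5.1356$ | $6.1$ | $6.6$ | $a_2=8.4172$ | $a_3=11.6198$ |
|---|---|---|---|---|---|
| $f$ | $-0.1323$ | $-0.0839$ | $-0.0379$ | $0.0645$ | $-0.0400$ |
| $f'$ | $0$ | $0.0856$ | $0.0945$ | $0$ | $0$ |

Define $\rho_*\in(a_1,a_2)$ by

$$2f(\rho_*)=f(a_1)+f(a_3). \tag{5}$$

The table shows that $\rho_*<6.1$, and interpolation gives $\rho_*\approx6.07$. Take the $x_1$ axis along $k$, and for $\rho\in[a_1,\rho_*]$ set

$$\kappa=\partial_2^2G(k)=f'(\rho)/\rho,\qquad \tau=1+t,\qquad \ell(t)=\max\{\tau^{1/4},(\kappa\tau)^{1/2}\}.$$

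**Theorem 1.** *Let $R=\infty$ and $\cos\alpha<0$. A plane wave is stable if and only if $a_1\le\rho<\rho_*$. For each $\delta>0$ there are $\varepsilon_0,C>0$, depending only on $\alpha$ and $\delta$, such that $a_1\le\rho\le\rho_*-\delta$ and $\varepsilon=\|\phi(0)\|\le\varepsilon_0$ imply*

$$\|\phi(t)\|\le C\varepsilon,\qquad \|\delta_z\phi(t)\|\le C\varepsilon\left(\frac1{\tau^{1/2}}+\frac{|z_2|}{\ell(t)}\right) \tag{6}$$

*for all $t\ge0$ and $|z|\le1$. Both decay rates are optimal.*

The averaged growth rate of Ref. [1] is negative wherever $J_1(\rho)<0$, that is, on $(3.83,7.02)$, $(10.17,13.32)$, and so on. Theorem 1 leaves only part of the first interval. At the predicted value $\rho=a_1$ we have $\kappa=0$, so bent wave fronts straighten as $t^{-1/4}$. For $\rho>a_1$ this law crosses over to $(\kappa t)^{-1/2}$ at $t\sim\kappa^{-2}$.

We prove the theorem in three parts: the linear band, its upper end, and the nonlinear estimate.

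**Lemma.** *If $\rho\notin[a_1,\rho_*]$, then $D(\xi)<0$ for some $\xi$. If $\rho\in[a_1,\rho_*]$, then $f''(\rho)>0$ and $D(\xi)>0$ for $\xi\ne0$, with one exception: $D(\xi)=0$ when $\rho=\rho_*$ and $\{|k+\xi|,|k-\xi|\}=\{a_1,a_3\}$.*

*Proof.* The lengths $p=|k+\xi|$ and $q=|k-\xi|$ range over all pairs with $|p-q|\le2\rho\le p+q$, and $D=f(p)+f(q)-2f(\rho)$. Outside the band we choose them as follows.

- If $\rho<a_1$, take $p=q=a_1$. Then $D<0$, since $a_1$ is the unique global minimum of $f$.
- If $\rho_*<\rho\le(a_1+a_3)/2$, take $p=a_1$ and $q=a_3$. Since $(a_1+a_3)/2<a_2$, we get $D=2f(\rho_*)-2f(\rho)<0$.
- If $\rho>(a_1+a_3)/2$, take $p=a_1$ and $q=2\rho-a_1>a_3$. Then $D\le f(a_1)+3|f(a_3)|<0$.

Now let $a_1\le\rho\le\rho_*$, and let $s_0\approx3.83$ be the first zero of $f$. On $[s_0,a_1]$, both $f$ and $f'$ are nonpositive and do not vanish together, so Eq. (4) gives $f''>0$.

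On $(a_1,a_2)$, differentiating Eq. (4) shows that $f'''=-(1-3/s^2)f'<0$ at any zero of $f''$. Thus $f''$ has at most one zero there, where it passes from positive to negative. Since $f'(6.6)>f'(6.1)$, we have $f''>0$ on $[s_0,6.1]$ and $f'(s)>f'(\rho)$ for $\rho<s\le6.6$. Consequently

$$H(s):=f(s)-f(\rho)-f'(\rho)(s-\rho)>0\qquad(0\le s\le6.6,\ s\ne\rho).$$

For $s<s_0$ this holds simply because $f(s)>0$ while the tangent line is negative.

By symmetry assume $p\le q$. If $q\le6.6$, then

$$D=H(p)+H(q)+f'(\rho)(p+q-2\rho).$$

This is positive unless $p=q=\rho$, which forces $\xi=0$. If $q>6.6$, then $f(q)\ge f(a_3)$, because $f(6.6)>f(a_3)$. Hence $D\ge2f(\rho_*)-2f(\rho)\ge0$, and $D=0$ only in the stated case. ∎

We next show that the wave with $\rho=\rho_*$ is unstable, although no linear mode grows. Fix $\xi$ with $|k+\xi|=a_1$ and $|k-\xi|=a_3$, and put $G_n=G(k+n\xi)-G(k)$. Then $G_{-1}=-G_1=g:=[f(a_3)-f(a_1)]/2$. For $2\pi$-periodic functions of $s=\xi\cdot x$, Eq. (2) reads

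$$\partial_t\phi=\operatorname{Im}\big(e^{-i\alpha}e^{-i\phi}\mathcal Ge^{i\phi}\big),\qquad \mathcal Ge^{ins}=G_ne^{ins}.$$

This is an analytic vector field on the periodic Sobolev space $H^1$ modulo constants. The modes $n=\pm1$ are neutral. For $|n|\ge2$, the Lemma gives $D(n\xi)>0$, and $D(n\xi)\to-2f(\rho_*)>0$. The remaining spectrum is therefore uniformly damped. The center manifold theorem [13] then provides a smooth, locally invariant surface tangent to the neutral modes and symmetric under shifts of $s$. On it,

$$\phi=Ae^{is}+Be^{2is}+\text{c.c.}+O(|A|^3),\qquad B=\text{const}\cdot A^2+O(|A|^3).$$

Set $c_\pm=G_{\pm2}\pm2g$, $X=e^{-i\alpha}c_+$, and $Y=e^{i\alpha}c_-$. The expansion

$$e^{-i\phi}\mathcal Ge^{i\phi}=i\mathcal G\phi-\tfrac12(\mathcal G\phi^2-2\phi\mathcal G\phi)-\tfrac i6(\mathcal G\phi^3-3\phi\mathcal G\phi^2+3\phi^2\mathcal G\phi)+\cdots$$

gives

$$\begin{aligned}\dot A&=\lambda(\xi)A-\tfrac i2(X-Y)\bar AB+\tfrac14(X+Y)|A|^2A+O(|A|^4),\\ \dot B&=\lambda(2\xi)B+\tfrac i4(X-Y)A^2+O(|A|^3).\end{aligned}$$

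Since $\lambda(2\xi)-2\lambda(\xi)=(X+Y)/2$, invariance requires $B=-\frac i2\frac{X-Y}{X+Y}A^2+O(|A|^3)$. The cubic coefficient in $\dot A$ is then $XY/(X+Y)$, so

$$\frac{d|A|^2}{dt}=\frac{2c_+c_-(c_++c_-)\cos\alpha}{|X+Y|^2}|A|^4+O(|A|^5). \tag{7}$$

Here $c_++c_-=D(2\xi)>0$, while

$$c_-=f(|k-2\xi|)+\tfrac12[f(a_1)+3|f(a_3)|].$$

The bracket is negative. Also $|k-2\xi|^2=a_1^2+3a_3^2-3\rho_*^2$, so $17.8<|k-2\xi|<18.8$. This range lies between the zeros $16.47$ and $19.62$ of $J_1$, where $f<0$. Hence $c_-<0<c_+$, and the coefficient in Eq. (7) is positive for every $\alpha$ with $\cos\alpha<0$. Arbitrarily small amplitudes grow to a fixed size, which proves instability.

We turn to stability, and state the estimate in a form that also covers lattices. Write $m(\xi)=\xi_1^2+\kappa\xi_2^2+\xi_2^4$.

**Proposition.** *Let $1\le R\le\infty$ and $b>0$. Suppose that $\cos\alpha\le-b$ and $G(k)\le-b$, and that in some orthonormal coordinates*

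$$\partial_1\partial_2G(k)=0,\qquad \kappa:=\partial_2^2G(k)\ge0,\qquad b\,|\partial_2^3G(k)|\le\sqrt\kappa, \tag{8}$$

$$D(\xi)\ge b\min\{1,m(\xi)\}\qquad(\xi\in\mathcal B). \tag{9}$$

*Then Eq. (6) holds for $z\in\Lambda$, $|z|\le1$, with $\varepsilon_0$ and $C$ depending only on $b$. The difference $\phi(t)-e^{tL}\phi(0)$ obeys the same bounds with $\varepsilon^2$ in place of $\varepsilon$.*

The difficulty is that, without localization, $\|N\|$ is only of order $1/t$, which is not integrable. We control instead its average over a region that grows with time. This is the Carleson-measure idea of Koch and Tataru, as developed for geometric flows by Koch and Lamm and by Wang [14]. The separation of long and short waves is the usual mode filter [15].

*Proof.* Constants depend only on $b$. On the lattice, $\int_\Lambda$ means $R^{-2}\sum_\Lambda$. For a multi-index $\gamma$ put $n(\gamma)=2\gamma_1+\gamma_2$. Note that $\kappa\le1$, so $\ell\le\tau^{1/2}$.

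*(i) Linear bounds.* Choose a smooth radial cutoff $\chi$, equal to $1$ for $|\xi|\le1/2$ and supported in $|\xi|<1$. Let $\check\chi$ be its inverse Fourier transform, and define

$$\psi(x)=P\phi(x)=\int_\Lambda\check\chi(x-x')\phi(x')\,dx'\quad(x\in\mathbb R^2),\qquad h=\phi-\psi|_\Lambda .$$

Write $\lambda=a-d$ with $d=G(k)\cos\alpha\ge b^2$. The function $a$ is the transform of a bounded density supported in the unit disk, so it and its derivatives are bounded in $L^2(\mathcal B)\cap L^\infty(\mathcal B)$. By Eq. (9), $\operatorname{Re}\lambda\le-c$ on the support of $1-\chi$. Hence $(e^{t\lambda}-e^{-td})(1-\chi)$ has $H^2$ norm at most $C\tau^2e^{-ct}$. By Plancherel and Cauchy–Schwarz, its kernel has the same bound in $L^1(\Lambda)$. After decreasing $c$,

$$\|e^{tL}(1-P)\phi\|\le Ce^{-ct}\|\phi\|. \tag{10}$$

For the long waves, let $v=-\sin\alpha\,\nabla G(k)$ and $\tilde L=L-v\cdot\nabla$, with symbol $\tilde\lambda$. Taylor's formula gives

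$$\tilde L=\sum_{2\le|\gamma|\le3}c_\gamma\partial^\gamma+\sum_{|\gamma|=4}\nu_\gamma*\partial^\gamma, \tag{11}$$

where the $c_\gamma$ are bounded and the $\nu_\gamma$ are bounded measures in the unit disk. By Eq. (8), $c_{11}=0$, $c_{02}=O(\kappa)$, and $c_{03}=O(\sqrt\kappa)$.

Let $S_t$ be the kernel of $e^{t\tilde L}$ times a smooth cutoff that equals $1$ on $|\xi|\le1$ and is supported in $|\xi|\le2$. Substitute $\xi=(\zeta_1/\tau^{1/2},\zeta_2/\ell)$. Equation (9) gives $t\operatorname{Re}\tilde\lambda\le C-c|\zeta|^2$ on the support of the cutoff. All $\zeta$-derivatives of $t\tilde\lambda$ are polynomially bounded, uniformly in $t$, because $\kappa\tau/\ell^2$, $\sqrt\kappa\,\tau/\ell^3$, and $\tau/\ell^4$ are at most $1$. Integration by parts in $\zeta$ yields, for $|\gamma|\le5$,

$$|\partial^\gamma S_t(x)|\le\frac{C}{\tau^{(\gamma_1+1)/2}\,\ell^{\gamma_2+1}}\left(1+\frac{|x_1|}{\tau^{1/2}}+\frac{|x_2|}{\ell}\right)^{-6}. \tag{12}$$

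*(ii) The nonlinear term.* For $|\gamma|\le4$ define

$$r_\gamma(t)=\begin{cases}1,&n(\gamma)=0,\\ 1/\ell,&n(\gamma)=1,\\ \tau^{-n(\gamma)/4},&n(\gamma)=2,3,\\ \tau^{-7/8},&n(\gamma)\ge4.\end{cases}$$

Let $\eta=\eta(T)$ be the least number such that $\|\partial^\gamma\psi\|\le\eta r_\gamma$ and $\|h\|\le\eta/\tau$ on $[0,T]$. It is continuous in $T$, and $\eta(0)\le C\varepsilon$. We will show that $\eta\le C(\varepsilon+\eta^2)$ as long as $\eta$ is small.

With subscripts on $\psi$ denoting derivatives,

$$\delta_z\phi=z_2\psi_2+\big(z_1\psi_1+\tfrac12z_2^2\psi_{22}\big)+\big(z_1z_2\psi_{12}+\tfrac16z_2^3\psi_{222}\big)+O(\eta\tau^{-7/8}). \tag{13}$$

Insert this into

$$N=\int\Big[-\tfrac12\sin(k\cdot z-\alpha)(\delta_z\phi)^2-\tfrac16\cos(k\cdot z-\alpha)(\delta_z\phi)^3+O(|\delta_z\phi|^4)\Big]d\mu .$$

The coefficient of $\psi_2^2$ is $O(\kappa)$, and that of $\psi_1\psi_2$ is zero. Those of $\psi_2\psi_{22}$ and $\psi_2^3$ are bounded multiples of $\partial_2^3G(k)=O(\sqrt\kappa)$. These terms are therefore bounded by a multiple of

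$$\Gamma=\psi_1^2+\kappa\psi_2^2+\psi_{22}^2+\psi_2^4 .$$

So are $\psi_2^4$, the square of the first parenthesis in Eq. (13), and the product of that parenthesis with $\psi_2^2$. The product of $\psi_2$ with the second parenthesis contributes $\partial_2Q+O(\Gamma)$, where $Q=\psi_2(c'\psi_1+c''\psi_{22})$ with bounded constants $c',c''$. All other terms are $O(\eta^2\tau^{-9/8})$. Thus

$$N=\partial_2Q+O(\Gamma+\eta^2\tau^{-9/8}),\qquad \|N\|\le\frac{C\eta^2}\tau,\qquad \|Q\|\le\frac{C\eta^2}{\tau^{3/4}},\qquad |Q|^{4/3}\le C\Gamma. \tag{14}$$

Apply $P$ and replace $\psi(x,t)$ by $\psi(x-vt,t)$. On $\mathbb R^2$ we obtain

$$\partial_t\psi=\tilde L\psi+\partial_2(\check\chi*Q)+E,\qquad |E|\le C\,\omega*\Gamma+C\eta^2\tau^{-9/8}, \tag{15}$$

where $\omega(x)=(1+|x|)^{-9}$.

On the lattice this step uses two facts. First, $\check\chi(x-\cdot)\,\partial_2Q$ has Fourier support in $|\xi|\le3<2\pi R$, so its lattice sum equals its integral by Poisson summation. Second, $\Gamma\ge0$ has Fourier support in $|\xi|\le4$. It therefore equals its convolution with a fixed Schwartz function, which gives $\Gamma\le C\omega*\Gamma$.

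*(iii) The averaged estimate.* Fix a point $x^0$ and a time $t_0\le T$, and write $\tau_0=1+t_0$ and $\ell_0=\ell(t_0)$. Let $w_*$ be the convolution of $(1+|x|)^{-3}$ with a nonzero, nonnegative Schwartz function whose Fourier support lies in the unit disk. Set

$$w(x)=w_*\!\left(\frac{x_1-x_1^0}{\tau_0^{1/2}},\frac{x_2-x_2^0}{\ell_0}\right),\qquad \langle F\rangle=\frac{\int w^2F}{\int w^2}.$$

Then $w_*$ is comparable to $(1+|x|)^{-3}$, and

$$|\partial^\beta w|\le Cw\,\tau_0^{-\beta_1/2}\ell_0^{-\beta_2},\qquad \omega*w^2\le Cw^2 .$$

We claim that

$$\int_0^{t_0}\langle\Gamma\rangle\,dt\le C\eta^2. \tag{16}$$

Put $\sigma(t)=\tau_0^{-1/4}\tau^{-3/4}+\tau^{-9/8}$, whose integral over $[0,t_0]$ is bounded. Leibniz's rule applied to Eq. (11) gives

$$|w\tilde L\psi-\tilde L(w\psi)|\le C\eta\,\sigma w. \tag{17}$$

Indeed, $\gamma=(2,0),(0,2),(0,3)$ contribute at most $C\eta w(\tau_0\tau)^{-1/2}$, since $\sqrt\kappa/\ell\le\tau^{-1/2}$. Every other $\gamma$ that occurs has $n(\gamma)\ge4$, and for $0\ne\beta\le\gamma$ we have $\tau_0^{-n(\beta)/4}r_{\gamma-\beta}\le\tau_0^{-1/4}\tau^{-3/4}$. Commuting $w$ with $\nu_\gamma$ costs at most $C\eta w\tau_0^{-1/4}\tau^{-7/8}$.

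The function $U=w\psi$ has Fourier support in $|\xi|\le2$, so Eq. (9) and Plancherel give

$$\int U\tilde LU\le-c\int\big[(\partial_1U)^2+\kappa(\partial_2U)^2+(\partial_2^2U)^2\big].$$

Expanding the derivatives of $U$ and using Eq. (17), we get

$$\langle\psi\tilde L\psi\rangle\le-c\langle\psi_1^2+\kappa\psi_2^2+\psi_{22}^2\rangle+C\eta^2\sigma .$$

The remaining term of $\Gamma$ satisfies

$$\int w^2\psi_2^4=-\int\psi\,\big[3w^2\psi_2^2\psi_{22}+2w(\partial_2w)\psi_2^3\big],$$

and Cauchy–Schwarz gives

$$\langle\psi_2^4\rangle\le9\eta^2\langle\psi_{22}^2\rangle+C\eta^4\sigma. \tag{18}$$

For the forcing terms in Eq. (15), Young's and Jensen's inequalities together with Eq. (14) give

$$|\psi_2|\,|\check\chi*Q|\le\eta^{-3/2}\psi_2^4+C\eta^{1/2}\omega*\Gamma .$$

One integration by parts and Eq. (18) then yield

$$|\langle\psi\,\partial_2(\check\chi*Q)\rangle|+|\langle\psi E\rangle|\le C\eta^{1/2}\langle\Gamma\rangle+C\eta^2\sigma .$$

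Altogether,

$$\frac12\frac d{dt}\langle\psi^2\rangle+(c-C\eta^{1/2})\langle\Gamma\rangle\le C\eta^2\sigma .$$

For small $\eta$, integration in time proves Eq. (16).

*(iv) Closing the bounds.* Write $\partial^\gamma\psi(x^0,t_0)$ by Duhamel's formula with the kernel $S$. By Eq. (12), the initial data contribute at most $C\varepsilon r_\gamma(t_0)$.

For $t\le t_0/2$, Eq. (12) gives

$$|\partial^\gamma S_{t_0-t}(x^0-x)|\le Cr_\gamma(t_0)\frac{w(x)^2}{\int w^2}.$$

By Eq. (16), $E$ contributes at most $C\eta^2r_\gamma(t_0)$. After $\partial_2$ is moved onto the kernel, $Q$ contributes at most

$$Cr_\gamma(t_0)\,\ell_0^{-1}\int_0^{t_0}\eta^2\tau^{-3/4}dt\le C\eta^2r_\gamma(t_0).$$

For $t\ge t_0/2$ we use only $\|N\|\le C\eta^2/\tau_0$. This part is at most

$$\frac{C\eta^2}{\tau_0}\int_0^{t_0/2}(1+s)^{-\gamma_1/2}\ell(s)^{-\gamma_2}\,ds\le C\eta^2r_\gamma(t_0).$$

The last inequality uses $\ell(s)\ge\ell_0[(1+s)/\tau_0]^{1/2}$ when $\gamma=(0,1)$, and $\ell(s)\ge(1+s)^{1/4}$ otherwise.

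Finally, Eqs. (10) and (14) give $\|h\|\le C(\varepsilon+\eta^2)/\tau$. Hence $\eta\le C(\varepsilon+\eta^2)$, and by continuity $\eta\le2C\varepsilon$ for all $T$ when $\varepsilon$ is small. Equation (13) now gives Eq. (6). All the Duhamel integrals were $O(\eta^2)$, which proves the last assertion. ∎

To finish Theorem 1, we check the hypotheses for $a_1\le\rho\le\rho_*-\delta$. We have $G(k)\le f(\rho_*)<0$, and reflection in the $x_1$ axis gives Eq. (8). Near $\xi=0$,

$$D(\xi)=\partial_1^2G(k)\,\xi_1^2+\kappa\xi_2^2+\tfrac1{12}(\xi\cdot\nabla)^4G(k)+O(|\xi|^6), \tag{19}$$

and $\partial_1^2G(k)=f''(\rho)>0$ by the Lemma.

If $\rho$ is bounded away from $a_1$, then $\kappa$ is bounded below and the quadratic terms give $D\ge cm$ for small $\xi$. If $\rho$ is near $a_1$, then $\partial_2^4G(k)$ is near $3f''(a_1)/a_1^2>0$. The other quartic terms are $O(|\xi_1||\xi|^3)=o(\xi_1^2+\xi_2^4)$, so again $D\ge cm$ for small $\xi$. Away from $\xi=0$, $D$ is bounded below by the Lemma, compactness, and the limit $D\to-2f(\rho)>0$ at infinity. This proves Eq. (9), and hence Eq. (6).

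For optimality, fix $t$ and take $\phi(0)=\varepsilon\cos(x_2/\ell(t))$. By Eq. (19), its linear amplitude at time $t$ is at least $c\varepsilon$. The nonlinear correction to $\delta_{(0,1)}\phi$ is $O(\varepsilon^2/\ell)$, so $\|\delta_{(0,1)}\phi(t)\|\ge c\varepsilon/\ell(t)$ for small $\varepsilon$. The choice $\phi(0)=\varepsilon\cos(x_1/\tau^{1/2})$ does the same for the other rate. Theorem 1 is proved.

***Case $R<\infty$.*** The lattice breaks rotational symmetry. We now use the principal axes of the Hessian of $G$ at $k$, with $\kappa$ its smaller eigenvalue.

**Theorem 2.** *Let $\cos\alpha<0$ and $\delta>0$. There are $R_0,\varepsilon_0,C$, depending only on $\alpha$ and $\delta$, such that the following hold for $R\ge R_0$ and $k\in\mathcal B$.*

*(a) If $a_1+\delta\le|k|\le\rho_*-\delta$, or if $k$ minimizes $G$, then the wave is stable, and Eq. (6) holds for $z\in\Lambda$, $|z|\le1$, whenever $\varepsilon\le\varepsilon_0$.*

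*(b) If $|k|\le a_1-\delta$ or $|k|\ge\rho_*+\delta$, then the wave is unstable on the infinite lattice.*

The minimizers of $G$ are the lattice counterparts of the wave predicted in Ref. [1]. Periodic perturbations are bounded, so part (a) applies to every periodic array that carries the wave. The radius $\varepsilon_0$ of the basin of attraction depends neither on $R$ nor on the size of the array.

*Proof.* As $R\to\infty$, the Riemann sums $G$ converge to $f(|\cdot|)$ with all derivatives, uniformly on compact sets. For $\xi\in\mathcal B$, sum along the lattice rows parallel to the larger component $\xi_j$. Each of the at most $2R+1$ rows contributes at most $1/|\sin(\xi_j/2R)|\le\pi R/|\xi_j|$. Since the number of neighbors is comparable to $R^2$, we get $|G(\xi)|\le C/|\xi|$. Therefore

$$\sup_{\xi\in\mathcal B}\big|G(\xi)-f(|\xi|)\big|\to0. \tag{20}$$

For (a), it suffices by compactness to verify the hypotheses of the Proposition, with a fixed $b$, far enough along any admissible sequence with $R\to\infty$ and $k\to k_\infty$.

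If $|k_\infty|\ge a_1+\delta$, the Hessian has a positive definite limit. This gives Eq. (8), and Eq. (9) for small $\xi$.

For minimizers, Eq. (20) gives $|k_\infty|=a_1$. The Hessian is nonnegative, and its principal axes converge to those of the continuum. Hence $\partial_1^2G(k)$ and $\partial_2^4G(k)$ have positive limits, and Eq. (19) again gives Eq. (9) for small $\xi$. Minimality and $|\partial_2^4G|\le1$ imply

$$\tfrac12\kappa s^2+\tfrac16\partial_2^3G(k)s^3+\tfrac1{24}s^4\ge0\qquad\text{for all real }s.$$

Thus $[\partial_2^3G(k)]^2\le3\kappa$, which gives Eq. (8).

In both cases $G(k)\to f(|k_\infty|)<0$. For $\xi\in\mathcal B$ away from zero, Eq. (9) follows from the Lemma and Eq. (20). For large $\xi$ we use that $k\pm\xi$ is at distance at least $|\xi|-|k|$ from the reciprocal lattice, so $G(k\pm\xi)$ is small.

For (b), again take a sequence with $R\to\infty$. If $k$ converges, the Lemma supplies a fixed $\xi$ for which $D(\xi)$ has a negative limit. If $|k|\to\infty$, then $G(k)\to0$. Let $K\in\mathcal B$ represent $2k$ modulo the reciprocal lattice. Choose a vector $p$ of length $a_1$ pointing opposite to $K$, in any direction if $K=0$, and take $\xi=p-k$. Then $k-\xi$ is congruent to $K-p$, whose distance from the reciprocal lattice is at least $a_1$ for large $R$. Equation (20) gives

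$$D(\xi)\le f(a_1)+f(a_2)+o(1)<0.\qquad∎$$

In conclusion, the stable plane waves of the repulsive continuum array form a single half-open band, with wavelengths from about $1.035R$ (excluded) to $1.2235R$ (included), for every phase shift $|\alpha|>\pi/2$. The long-wavelength end is stable although it has no transverse diffusion. The short-wavelength end is fixed by the first two minima of $2J_1(\rho)/\rho$ and is subcritical.

We have not computed $R_0$, so for a given small radius such as $R=6$ the conditions (8) and (9) must be checked separately. The results also do not determine which wave in the band is reached from random phases, a choice that simulations show to depend on $\alpha$ [8].

---

[1] P.-J. Kim, T.-W. Ko, H. Jeong, and H.-T. Moon, Phys. Rev. E **70**, 065201(R) (2004).

[2] D. A. Wiley, S. H. Strogatz, and M. Girvan, Chaos **16**, 015103 (2006).

[3] T. Girnyk, M. Hasler, and Y. Maistrenko, Chaos **22**, 013114 (2012); B. Li and N. Uchida, Phys. Rev. E **104**, 054210 (2021). These give the linear stability band for repulsive rings.

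[4] G. S. Medvedev and J. D. Wright, arXiv:1606.07857.

[5] C. Bick, T. Böhle, and C. Kuehn, arXiv:2206.01951. This studies the bifurcations at which twisted states on rings lose stability.

[6] M. Goebel, M. S. Mizuhara, and S. Stepanoff, Chaos **31**, 103106 (2021).

[7] O. E. Omel'chenko, J. Nonlinear Sci. **35**, 58 (2025).

[8] P. Nimphius and N. Uchida, arXiv:2607.27791.

[9] A. Chowdhary, M. Haberle, W. Ofori-Atta, and Q. Wu, arXiv:2310.12365; see also arXiv:2012.04154.

[10] B. Hilder, B. de Rijk, and G. Schneider, arXiv:2201.12156; B. de Rijk, arXiv:2205.04272. For a class of nonlocalized perturbations of planar wave trains, see B. de Rijk and B. Sandstede, arXiv:1803.09812.

[11] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Sec. 5.1.

[12] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (National Bureau of Standards, 1964), Tables 9.1 and 9.5.

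[13] M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011), Chap. 2.

[14] H. Koch and D. Tataru, Adv. Math. **157**, 22 (2001); H. Koch and T. Lamm, arXiv:0902.1488; C. Wang, arXiv:1001.2297.

[15] G. Schneider, Commun. Math. Phys. **178**, 679 (1996).
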